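# A short proof of the joint limit theorem for the smallest enclosing ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henze recently found the joint limit law of the radius and centre of the smallest ball containing a spherically symmetric sample in $\mathbb R^d$. He also showed that, in the Gumbel and Weibull regimes, this ball touches exactly $d+1$ sample points with probability tending to one. We prove both results, for both regimes at once, by passing to the limit in the elementary fact that the centre lies in the convex hull of the contact points. The proof uses the classical representation of order statistics and the Bolzano–Weierstrass theorem. The Fréchet regime takes one further paragraph.

## 1. The theorem and its history

Let $d\ge2$, and let $\sigma$ be the uniform distribution on the unit sphere $\mathbb S\subset\mathbb R^d$. Let $X_j=\rho_jU_j$, where the $\rho_j$ are copies of a random variable $\rho\ge0$, the $U_j$ have law $\sigma$, and all are independent.

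Let $R_n$ and $C_n$ be the radius and centre of the smallest closed ball containing $X_1,\dots,X_n$. This ball is unique, because the intersection of two distinct balls of equal radius lies in a smaller ball. The sample points on its boundary are its *contact points*, and $K_n$ is their number.

Assume that, for some $a_n,b_n>0$,

$$
n\,\mathbb P(\rho>a_n+b_ns)\to\Lambda(s)\qquad(s\in\mathbb R),\tag{H}
$$

where either

- $\Lambda(s)=e^{-s}$ (the Gumbel case), or
- $\Lambda(s)=C\max(-s,0)^\gamma$ with $C,\gamma>0$ (the Weibull case).

Let $N$ be the Poisson process on $\mathbb R\times\mathbb S$ whose intensity gives mass $\Lambda(s)\sigma(B)$ to $(s,\infty)\times B$. Put

$$
H_n(z)=\frac{\max_{j\le n}|X_j-b_nz|-a_n}{b_n},\qquad G(z)=\sup_{(s,u)\in N}(s-u\cdot z).
$$

An atom $(s,u)$ of $N$ is *active* at $z$ if $s-u\cdot z=G(z)$. Let $\mathcal A_n$ be the point measure with an atom at $((\rho_j-a_n)/b_n,\,U_j)$ for each contact point $X_j$.

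**Theorem 1.** *Assume* (H).

**(a)** *Almost surely, $G$ is finite and has a unique minimizer $Z$. Exactly $d+1$ atoms are active at $Z$, and their directions are the vertices of a simplex with the origin in its interior.*

**(b)** *Let $\Phi=G(Z)$, and let $\mathcal A$ be the point measure of these active atoms. Then*

$$
\Big(\frac{R_n-a_n}{b_n},\ \frac{C_n}{b_n},\ \mathcal A_n,\ H_n\Big)\xrightarrow{\ \mathcal D\ }(\Phi,Z,\mathcal A,G).
$$

*Here measures carry the weak topology, and functions carry the topology of locally uniform convergence.*

**(c)** $\mathbb P(K_n=d+1)\to1$.

### Previous results

Daniels [1] found the exact law of the radius and centre for planar Gaussian samples. Henze and Klatt [4] proved limit theorems for the radius and tightness of the centre. They posed the higher-dimensional Gumbel case of (c) as a problem.

Theorem 1 is the main result of Henze [3], whose proof is the only one I know. Its Gumbel case is his Lemma 3.1, Theorem 3.3 and Proposition 3.5. His Weibull hypothesis is that $\rho\le1$ and $\mathbb P(\rho>1-s)\sim Cs^\gamma$ as $s\downarrow0$, which gives (H) with $a_n=1$ and $b_n=n^{-1/\gamma}$. Reversing the sign of the heights $s$ then turns Theorem 1 into his Lemma 5.1, Theorem 5.2 and Proposition 5.3. In his notation, $H_n^{(W)}=-H_n$, $\Psi=-G$ and $(\Phi_W,Z_W)=(-\Phi,Z)$.

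Henze's proof has five stages:

1. He solves the limiting minimization problem.
2. He proves $H_n\to G$ by point-process convergence on strips, matching of atoms, truncation and the converging-together theorem.
3. He proves a continuity lemma for minimizers of convex functions.
4. He uses the inverse function theorem to prove that active sets are stable under $C^1$ perturbations.
5. He transfers the active set back to the sample by a second localization and Skorokhod's representation theorem.

Stages 1, 2 and 5 are then repeated for the Weibull case.

### What is new

The contribution of this note is the proof, which runs in the opposite direction. Carrying a solution from the limit back to the sample requires a perturbation argument. We instead carry the optimality conditions of the sample ball forward to the limit. These conditions are closed, so it suffices to take a convergent subsequence.

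This one passage to the limit produces the minimizer of $G$, the joint limit and the $d+1$ contact points. It uses no point-process convergence, no argmin or stability lemma, and no prior solution of the limiting problem. The convergence $H_n\to G$ is not needed for the other assertions and is checked at the end.

The hypotheses are also slightly weaker than in [3]. Absolute continuity is not assumed, and (H) covers the whole Weibull max-domain of attraction.

Several ingredients are borrowed. The representation of order statistics is classical; LePage, Woodroofe and Zinn [6] used it in the same spirit for stable limits. The first inequality in Step 1 is a pathwise form of the tightness bound in [4]. The general-position count and growth bound in Step 3 also occur in [3, Lemma 3.1]. Drees, Neumeyer and Selk [2] treat a related linear program with Poisson constraints. No result of these papers is assumed.

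## 2. Proof of Theorem 1

### One probability space for all $n$

Let $\Gamma_1<\Gamma_2<\cdots$ be the partial sums of independent standard exponential variables. Independently, let $u_1,u_2,\dots$ be i.i.d. with law $\sigma$. Define $s_j$ by $\Lambda(s_j)=\Gamma_j$, so that $s_j=-\log\Gamma_j$ or $s_j=-(\Gamma_j/C)^{1/\gamma}$. The points $(s_j,u_j)$ form the Poisson process $N$.

For $0<p<1$ let $Q(p)=\min\{r\ge0:\mathbb P(\rho>r)\le p\}$. Then $Q(p)>r$ if and only if $p<\mathbb P(\rho>r)$, so $Q$ maps a uniform variable to a copy of $\rho$. For $j\le n$ put

$$
r_{nj}=\frac{Q(\Gamma_j/\Gamma_{n+1})}{b_n},\qquad \ell_n=\frac{a_n}{b_n},\qquad s_{nj}=r_{nj}-\ell_n .
$$

The ratios $\Gamma_j/\Gamma_{n+1}$, $j\le n$, are distributed as the order statistics of $n$ independent uniform variables. Hence the pairs $(b_nr_{nj},u_j)$ are distributed as the pairs $(\rho_j,U_j)$ listed by decreasing radius. The theorem does not depend on the order of the sample, so we use these pairs as the $n$th sample and prove almost sure convergence. Note that $s_{n1}\ge\dots\ge s_{nn}$.

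Almost surely $s_j\to-\infty$ and the following four properties hold.

**(P1)** *For each $j$, $s_{nj}\to s_j$.*

Indeed,

$$
s_{nj}>s\iff n\Gamma_j/\Gamma_{n+1}<n\,\mathbb P(\rho>a_n+b_ns).
$$

By the law of large numbers and (H), the two sides of the last inequality tend to $\Lambda(s_j)$ and $\Lambda(s)$. So it eventually holds if $s<s_j$, and it eventually fails if $s>s_j$.

**(P2)** *There is an $m$ such that $\max_{j\le m}(-u_j\cdot z)\ge|z|/2$ for all $z$.*

The $u_j$ are dense in $\mathbb S$, so the open caps $\{v\in\mathbb S:-u_j\cdot v>1/2\}$ cover $\mathbb S$. Take a finite subcover.

**(P3)** *Any $d$ of the $u_j$ are linearly independent.*

This holds because $\sigma$ gives no mass to a proper linear subspace.

**(P4)** *For every $(t,z)\in\mathbb R\times\mathbb R^d$, at most $d+1$ indices satisfy $s_j-u_j\cdot z=t$.*

Fix $d+2$ indices and condition on their directions. As $(t,z)$ varies, the vector $(t+u_j\cdot z)_j$ ranges over a proper subspace of $\mathbb R^{d+2}$. The vector $(s_j)_j$ has a density, so it almost surely avoids that subspace. There are only countably many choices of indices.

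Fix an outcome with these properties. The rest of the proof is deterministic.

### The optimality conditions of the sample ball

Since $r_{nj}\ge0$, we have $\liminf_n\ell_n\ge-s_j$ for every $j$. Hence $\ell_n\to\infty$, and $r_{nj}/\ell_n\to1$ for each $j$.

Put $f_{nj}(z)=|r_{nj}u_j-z|-\ell_n$, so that $H_n=\max_{j\le n}f_{nj}$. Projection onto $u_j$ and the triangle inequality give

$$
s_{nj}-u_j\cdot z\ \le\ f_{nj}(z)\ \le\ s_{nj}+|z|.\tag{1}
$$

For fixed $j$, uniformly for $z$ in bounded sets,

$$
f_{nj}(z)=s_{nj}+\frac{|z|^2-2r_{nj}\,u_j\cdot z}{|r_{nj}u_j-z|+r_{nj}}\ \longrightarrow\ s_j-u_j\cdot z.\tag{2}
$$

Write $t_n=(R_n-a_n)/b_n$ and $z_n=C_n/b_n$, so that $t_n=H_n(z_n)=\min H_n$. Let $J_n$ be the set of indices of the contact points.

The centre $C_n$ lies in the convex hull of the contact points. Otherwise some vector $v$ would satisfy $v\cdot(x-C_n)>0$ for every contact point $x$, and moving the centre slightly in direction $v$ would reduce the largest distance. So there are weights $\lambda_{nj}\ge0$, $j\in J_n$, with sum $1$ such that

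$$
f_{nj}(z_n)\le t_n\ \ (j\le n),\qquad f_{nj}(z_n)=t_n\ \ (j\in J_n),\qquad \sum_{j\in J_n}\lambda_{nj}r_{nj}u_j=z_n.\tag{3}
$$

### Step 1: $t_n$, $z_n$ and $J_n$ are bounded

For $n\ge m$, (P2) and the lower bound in (1) give

$$
s_{nm}+\tfrac12|z_n|\ \le\ t_n\ \le\ H_n(0)=s_{n1}.
$$

By (P1), the sequences $t_n$ and $z_n$ are bounded. Choose $k$ with $s_k<\inf_n(t_n-|z_n|)$. For large $n$ and all $j$ with $k\le j\le n$, the upper bound in (1) gives

$$
f_{nj}(z_n)\le s_{nk}+|z_n|<t_n.
$$

Thus $J_n\subset\{1,\dots,k\}$ for all large $n$.

### Step 2: pass to the limit

By Step 1, every subsequence has a further subsequence along which $J_n$ is a fixed set $J$ and $t_n$, $z_n$, $\lambda_{nj}$ converge, say to $t$, $z$, $\lambda_j$. Divide the last equation of (3) by $\ell_n$, and let $n\to\infty$ along this subsequence. Using (2), we obtain

$$
s_j-u_j\cdot z\le t\ \ (j\ge1),\qquad s_j-u_j\cdot z=t\ \ (j\in J),\qquad\sum_{j\in J}\lambda_ju_j=0,\tag{4}
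$$

where the $\lambda_j$ are nonnegative and sum to $1$. In particular $G(z)=t$, and the atoms indexed by $J$ are active at $z$.

### Step 3: identify the limit

By (P3), at least $d+1$ of the $\lambda_j$ are nonzero. By (P4), at most $d+1$ atoms are active at $z$. Hence $|J|=d+1$, all the $\lambda_j$ are positive, and $J$ indexes all the active atoms.

Let $w\ne0$. The numbers $u_j\cdot w$, $j\in J$, are not all zero by (P3), and their average with the positive weights $\lambda_j$ is zero. So one of them is negative. As $w$ is arbitrary, the origin is interior to $\operatorname{conv}\{u_j:j\in J\}$, which is therefore a simplex. Moreover, by (4),

$$
G(z+w)\ \ge\ t+\max_{j\in J}(-u_j\cdot w)\ >\ G(z).\tag{5}
$$

So $z$ is the unique minimizer $Z$ of $G$. Also $G$ is finite, since $|G(y)-s_1|\le|y|$ for all $y$. This proves (a).

We have identified $t$, $z$ and $J$ as the minimum, the minimizer and the active set of $G$. They therefore do not depend on the subsequence, and along the whole sequence

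$$
t_n\to\Phi,\qquad z_n\to Z,\qquad J_n=J\ \text{ for all large }n.
$$

Thus $K_n=d+1$ eventually, which proves (c). Also, $\mathcal A_n$ eventually consists of the atoms $(s_{nj},u_j)$, $j\in J$. By (P1), these converge one by one to the atoms of $\mathcal A$.

It remains to check that $H_n\to G$. For fixed $y$ and any $k\le n$, (1) gives

$$
\max_{j\le k}f_{nj}(y)\ \le\ H_n(y)\ \le\ \max\Big\{\max_{j\le k}f_{nj}(y),\ s_{nk}+|y|\Big\}.
$$

Let $n\to\infty$, using (2), and then let $k\to\infty$. This gives $H_n(y)\to G(y)$. The convergence is locally uniform because every $H_n$ is $1$-Lipschitz.

All four components in (b) therefore converge almost surely. Their limits are thus measurable, and (b) follows. ∎

## 3. The Fréchet regime

The same representation gives the remaining joint limit theorem, [3, Theorem 4.3]. If $\mathbb P(\rho>s)$ is regularly varying with index $-\alpha<0$, then $b_n=Q(1/n)$ satisfies

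$$
n\,\mathbb P(\rho>b_ns)\to s^{-\alpha}\qquad(s>0).\tag{F}
$$

Now put $s_j=\Gamma_j^{-1/\alpha}$. The points $s_ju_j$ form the Poisson process whose intensity gives mass $r^{-\alpha}\sigma(B)$ to $\{x:|x|>r,\ x/|x|\in B\}$. Let $R$ and $c$ be the radius and centre of the smallest closed ball containing them. This ball also contains their limit point $0$.

**Theorem 2.** *Under* (F), $(R_n/b_n,\,C_n/b_n)\xrightarrow{\mathcal D}(R,c)$.

*Proof.* Use the construction of Section 2 with $a_n=0$. The proof of (P1), with $s>0$, shows that almost surely $r_{nj}\to s_j$ for each $j$. Put $\varepsilon_n=\max_{j\le n}|r_{nj}-s_j|$. The terms with $j\ge k$ are at most $\max(r_{nk},s_k)$, so $\limsup\varepsilon_n\le s_k$ for every $k$. Hence $\varepsilon_n\to0$. The ball with centre $c$ and radius $R+\varepsilon_n$ contains every $r_{nj}u_j$, so $R_n/b_n\le R+\varepsilon_n$. Also $|C_n|/b_n\le r_{n1}$, since $C_n$ lies in the convex hull of the sample. The sequence $(R_n/b_n,C_n/b_n)$ is therefore bounded. Any of its limit points describes a ball of radius at most $R$ that contains every $s_ju_j$. By uniqueness of the smallest ball, that limit point is $(R,c)$. ∎

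## 4. Complement: the explicit Gumbel law

This section is not needed for Theorems 1 and 2. Henze [3, Corollary 3.6] identifies the planar Gumbel limit through the asymptotics of Daniels' finite-sample formula. It can also be computed directly, by applying the Mecke-formula argument that he uses for the Weibull case [3, Theorem 5.5].

Let $D$ be the set of $v=(v_0,\dots,v_d)\in\mathbb S^{d+1}$ whose convex hull has the origin in its interior. Here $\mathbb S^{d+1}$ denotes the Cartesian power. Let $\Delta(v)$ be the absolute determinant of the matrix with rows $(1,v_k)$, and put

$$
M(z)=\int_{\mathbb S}e^{-u\cdot z}\,\sigma(du),\qquad L(z)=\frac1{(d+1)!}\int_D\Delta(v)\,e^{-(v_0+\dots+v_d)\cdot z}\,\sigma^{\otimes(d+1)}(dv).
$$

**Proposition 3.** *In the Gumbel case, $(\Phi,Z)$ has density*

$$
e^{-(d+1)t}\,L(z)\exp\{-e^{-t}M(z)\}.
$$

*For $d=2$, the direction of $Z$ is uniform and independent of $(\Phi,|Z|)$, and $(\Phi,|Z|)$ has density*

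$$
e^{-3t}I_1(s)\exp\{-e^{-t}I_0(s)\}\qquad(t\in\mathbb R,\ s>0),
$$

*where $I_0$ and $I_1$ are the modified Bessel functions.*

*Proof.* We use the multivariate Mecke formula [5, Theorem 4.4]. For a Poisson process $N$ with intensity $\mu$ and a measurable $F\ge0$, it states that

$$
\mathbb E\sum F(x_0,\dots,x_d,N)=\int\mathbb E\,F\Big(x_0,\dots,x_d,\,N+\sum_k\delta_{x_k}\Big)\,\mu^{\otimes(d+1)}(dx),
$$

where the sum on the left runs over ordered tuples of distinct atoms.

Take $d+1$ atoms with directions $v\in D$. Their heights can be written uniquely as $t+v_k\cdot z$, and this change of variables has Jacobian $\Delta(v)$. By the argument for (5), they are the atoms of $\mathcal A$ exactly when no atom satisfies $s>t+u\cdot z$, and then $(\Phi,Z)=(t,z)$. That region has intensity $e^{-t}M(z)$. Since $\mathcal A$ has $(d+1)!$ orderings, every measurable $g\ge0$ satisfies

$$
(d+1)!\,\mathbb E\,g(\Phi,Z)=\iint g(t,z)\,e^{-e^{-t}M(z)}\int_D\Delta(v)\prod_{k=0}^de^{-t-v_k\cdot z}\,\sigma^{\otimes(d+1)}(dv)\,dt\,dz.
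$$

This proves the first claim.

Now let $d=2$, so that $M(z)=I_0(|z|)$. Write $v_k=e^{i\theta_k}\in\mathbb C$, and put $h=v_0+v_1+v_2$ and $p=v_0v_1v_2$. The set $D$ consists of the acute triangles. An inscribed triangle with angles $\beta_0,\beta_1,\beta_2$ has

$$
|h|^2=3+2\sum_k\cos2\beta_k=1-8\prod_k\cos\beta_k,
$$

so it is acute exactly when $|h|<1$. Its vertices are the roots of $w^3-hw^2+p\bar hw-p$.

Conversely, let $|h|<1$ and $|p|=1$. The roots of this cubic are the solutions of

$$
w^2\,\frac{w-h}{1-\bar hw}=p.
$$

The left side is a Blaschke product that winds the unit circle three times around itself. So there are three distinct roots on the circle, and they have sum $h$ and product $p$.

Thus $v\mapsto(p,h)$ maps $D$ six-to-one onto $\{|p|=1\}\times\{|h|<1\}$. The Jacobian matrix of $(\theta_0,\theta_1,\theta_2)\mapsto(\arg p,h)$ has columns $(1,iv_k)$, so its absolute determinant is $\Delta(v)$. Therefore

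$$
L(z)=\frac1{(2\pi)^2}\int_{|h|<1}e^{-h\cdot z}\,dh=\frac1{2\pi}\int_0^1rI_0(r|z|)\,dr=\frac{I_1(|z|)}{2\pi|z|}.
$$

Polar coordinates in $z$ give the second claim. ∎

The other supplementary results of [3], such as the $L^1$ convergence of the Gaussian densities and the Weibull moment bounds, are separate statements and are not reproved here.
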